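\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Gam}{\Gamma_{\alpha,\beta,\sigma}}

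\begin{document}
\title[A short proof of the stability of vacuum]{A short proof of the stability of vacuum for the Landau equation with hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Chaturvedi's theorem that small localized data for the spatially inhomogeneous Landau equation on $\R^3$, with $\gamma\in[0,1)$, have unique global solutions. The hypotheses and the function spaces are those of the original theorem.

A pseudo-conformal change of variables moves the problem to a unit time interval, where no dispersive estimate is needed. Ole\u{\i}nik's inequality for non-negative matrices lets us differentiate the equation before introducing weights, and the collisional error terms reduce to a single commutator. We use no local theory for the Landau equation.
\end{abstract}
\maketitle

\section{Introduction}
The spatially inhomogeneous Landau equation for a density $f(t,x,v)\geq0$, with $t\geq 0$ and $x,v\in\R^3$, can be written as
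\begin{equation}\label{e.landau}
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad Q(h,f):=(a*h):\nabla_v^2f-(c*h)f.
\end{equation}
Here the convolution is in $v$, $A:V=\sum_{i,j}A_{ij}V_{ij}$, and
\[
a(z)=|z|^\gamma\big(|z|^2\,\mathrm{Id}-z\otimes z\big),\qquad c=\sum_{i,j}\partial_i\partial_ja_{ij}.
\]
The matrix $a(z)$ is non-negative, is homogeneous of degree $2+\gamma$, and annihilates $z$. Maxwellian molecules correspond to $\gamma=0$ and hard potentials to $\gamma>0$.

Chaturvedi \cite{Cha22} proved that the vacuum $f=0$ is stable when $\gamma\in[0,1)$. Our purpose is to give a short proof of that theorem. To state it, let $Y=(1+t)\nabla_x+\nabla_v$ and, for multi-indices $\alpha,\beta,\sigma$, put
\[
\Gam g:=\jap{v}^{20-\frac32|\alpha|-\frac12|\beta|-\frac32|\sigma|}\jap{x-(1+t)v}^{20-\frac12|\alpha|-\frac12|\beta|-\frac32|\sigma|}\,\partial_x^\alpha\partial_v^\beta Y^\sigma g.
\]
The symbol $\norm{\cdot}$ denotes the norm of $L^2(\R^6)$.

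\begin{theorem}\label{t.global}
Let $\gamma\in[0,1)$ and $d_0>0$. There is $\eps_0=\eps_0(\gamma,d_0)>0$ with the following property. If $f_\ini\geq0$ and, with $\Gam$ taken at $t=0$,
\begin{equation}\label{e.data}
\sum_{|\alpha|+|\beta|+|\sigma|\leq10}\norm{\Gam(e^{2d_0\jap v}f_\ini)}^2\leq\eps\leq\eps_0,
\end{equation}
then \eqref{e.landau} has a global solution $f\geq0$ with $f(0)=f_\ini$. For every $\delta\in(0,\frac12]$, setting $d(t)=d_0(1+(1+t)^{-\delta})$ and $g=e^{d(t)\jap v}f$, we have the following.
\begin{enumerate}
\item[(i)] For $|\alpha|+|\beta|+|\sigma|\leq10$, the function $\Gam g$ belongs to $C^0([0,\infty);L^2)$ and
\begin{equation}\label{e.main}
\sup_{t\geq0}\frac{\norm{\Gam g}^2}{(1+t)^{2|\beta|}}+\int_0^\infty\frac{\norm{\jap v^{1/2}\Gam g}^2}{(1+t)^{2|\beta|+1+\delta}}\dd t\leq C(\gamma,d_0,\delta)\,\eps.
\end{equation}
In particular, $g\in E_T\cap C^0([0,T);Y_{x,v})$ for all $T\in(0,\infty)$.
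\item[(ii)] Let $\tilde f$ be a solution on $[0,T)$, of any size and sign, with $\tilde f(0)=f_\ini$ and
\begin{equation}\label{e.class}
e^{d_0\jap v}\jap{x-(1+t)v}^8\,\partial_x^\alpha\partial_v^\beta\tilde f\in L^\infty([0,T);L^2)\qquad\text{for }|\alpha|+|\beta|\leq4.
\end{equation}
Then $\tilde f=f$. In particular, $g$ is unique in $\tilde E_T^4\cap C^0([0,T);\tilde Y^4_{x,v})$.
\end{enumerate}
\end{theorem}
The spaces named in (i) and (ii) are recalled in Section~\ref{s.notation}.

\begin{remark}
This contains \cite[Theorem 1.1]{Cha22}, where $\delta<\frac18$ and the sign of $f_\ini$ is implicit. (We follow the arXiv version of that paper.) In \eqref{e.main} each $\partial_v$ costs a factor $1+t$, as for free transport. The estimates of \cite{Cha22} allow $(1+t)^{1+\delta}$.
\end{remark}
\begin{remark}
The same proof covers $\gamma=1$, with $\eps_0$ depending also on $\delta$, and it gives scattering at the rate $(1+t)^{-2-\gamma}$. See Remarks~\ref{r.one} and~\ref{r.scat}.
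\end{remark}

\subsection{Related Works} We list the results closest to ours, together with the ideas that we borrow from them.
\begin{enumerate}
\item \textbf{Stability of vacuum:} The subject began with Illner--Shinbrot \cite{IlSh84}, for the hard-sphere Boltzmann equation. Luk \cite{Lu19} treated the Landau equation with $\gamma\in(-2,0)$. He used the field $t\nabla_x+\nabla_v$ and a hierarchy of weights, and found the null structure: $|v-v_*|$ is small when $|x-tv|$ and $|x-tv_*|$ are small compared with $t$. The only proof for hard potentials that we know of is in \cite{Cha22}. It is a bootstrap argument with three families of vector fields and fifteen families of error terms, and it rests on a weighted variant of the local theory of \cite{Cha23}.
\item \textbf{Local theory and weights:} Time-dependent exponential weights were used to absorb the growth of the coefficients in \cite{AMUXY10,HeSnTa19}. Two further ideas that we use are Chaturvedi's \cite{Cha23,Cha22}: spatial derivatives should carry smaller weights than velocity derivatives, and the Hessian of $\jap v$ contributes a term with a good sign. Local existence for rough data is proved in \cite{SnTa24}.
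\item \textbf{Pseudo-conformal variables:} Our change of variables is not new. For uniformly expanding gases it goes back to Nikol'skii \cite{Ni63}. Flynn, Ouyang, Pausader and Widmayer \cite{FOPW} used it to turn scattering for the Vlasov--Poisson system into a finite time problem. For the Landau equation, the resulting formula is the ``leaf identity'' of Li \cite{Li26}, who studies $\gamma\in[-3,-2]$ and data analytic in $v$.
\item \textbf{Degenerate parabolic equations:} Lemma~\ref{l.oleinik} is a weighted form of an inequality of Ole\u{\i}nik \cite{OlRa73}, which rests on Glaeser's inequality \cite{Gl63}. Its use for commutators is classical in the linear theory; see \cite[Section 4]{GGK15}. That theory also supplies the one result that we quote, Theorem~\ref{t.linear}.
\end{enumerate}

\subsection{Proof Strategy} The proof is an iteration based on one linear estimate.
\begin{enumerate}
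\item \textbf{A finite time problem:} With $\theta=(1+t)^{-1}$, $s=1-\theta$, $q=\theta x$ and $p=(1+t)v-x$, equation \eqref{e.landau} becomes
\[
\partial_sF+p\cdot\nabla_qF=\theta^{1+\gamma}Q(F,F),\qquad 0\leq s<1.
\]
The factor $\theta^{1+\gamma}$ accounts for all the time decay, and only the ordinary derivatives $\partial_q$ and $\partial_p$ are needed.
\item \textbf{One ratio of weights:} The diffusion matrix has size $\theta\jap v^\gamma\ell^2$, where $\ell=\min\{\jap p,\jap v/\theta\}$. The exponential weight can absorb a small multiple of $\theta^{-1/2}\jap v$. Suppose that $\partial_q$ carries a weight smaller than that of $\partial_p$ by a factor $r$. Commuting with the diffusion then costs $\theta\jap v^\gamma\ell^2/r^2$, and commuting with the transport costs $r$. We choose $r$ with
\[
\theta^{1/2}\ell\lesssim r\ll\theta^{-1/2}\jap v,
\]
and with $r\sim\jap v$ for bounded $t$, so that our norm agrees there with that of \cite{Cha22}.
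\item \textbf{Differentiating before weighting:} In \cite{Cha22} the equation is first conjugated by $e^{d\jap v}$. The new coefficients must then be differentiated, and the terms with one derivative on the diffusion matrix are integrated by parts. We bound those terms pointwise by the dissipation, using Ole\u{\i}nik's inequality. This allows us to differentiate first. Only the two original coefficients are ever differentiated, and the weights are handled once, in an $L^2$ estimate.
\end{enumerate}

\subsection{Paper organization} Section~\ref{s.notation} fixes notation and Section~\ref{s.linear} recalls the linear existence theorem. In Section~\ref{s.finite} we change variables and state the linear estimate. It is proved in Sections~\ref{s.coef}--\ref{s.errors}, which treat the coefficients, the $L^2$ estimate and the commutator in turn. Section~\ref{s.proof} deduces Theorem~\ref{t.global}.

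\section{Notations and spaces}\label{s.notation}
\textbf{Norms.} We write $(\cdot,\cdot)$ for the inner product of $L^2(\R^6)$. In a mixed norm such as $L^\infty_qL^2_p$, the rightmost norm is the inner one. Matrices carry the Euclidean norm.

\textbf{Japanese brackets.} We set $\jap z=(1+|z|^2)^{1/2}$. Note that $|z-z_*|\leq\jap z\jap{z_*}$.

\textbf{Energy spaces.} The norms of \cite{Cha22} are, with sums over $|\alpha|+|\beta|+|\sigma|\leq10$,
\begin{align*}
\norm g_{Y_{x,v}}^2&=\sum\norm{\Gam g}^2,\\
\norm g_{E_T}^2&=\sum(1+T)^{-|\beta|(1+\delta)}\Big(\norm{\Gam g}^2_{L^\infty([0,T);L^2)}+\norm{\jap v^{1/2}\Gam g}_{L^2([0,T);L^2)}^2\Big).
\end{align*}
Continuity with values in $Y_{x,v}$ means continuity of every $\Gam g$ with values in $L^2$. To obtain $\tilde Y^4_{x,v}$ and $\tilde E^4_T$, restrict the sums to order at most $4$ and lower the exponent of $\jap{x-(1+t)v}$ by $10$. For $\sigma=0$ that exponent is still at least $8$. Hence $e^{d\jap v}\tilde f\in\tilde E^4_T$ implies \eqref{e.class}.

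\textbf{Solutions.} Equations hold in the sense of distributions. A solution satisfying \eqref{e.class} has $\partial_t\tilde f\in L^\infty_tL^2_{\mathrm{loc}}$, so its initial value is defined.

\textbf{Constants.} Unless we say otherwise, $C$ and the constants implicit in $\lesssim$ depend only on $\gamma$, $d_0$ and $\delta$. They never depend on the parameters $\rho$, $n$, $M$ introduced below.

\section{Linear existence}\label{s.linear}
On $[0,S]\times\R^6$ consider
\[
\cL=\partial_s-\sum_{k,l}\mathsf a^{kl}\partial_k\partial_l-\sum_k\mathsf b^k\partial_k-\mathsf c,
\]
where $(\mathsf a^{kl})$ is symmetric and non-negative. We say that $\cL$ is \emph{$m$-regular} if its coefficients and their spatial derivatives up to order $m$ are bounded and measurable. The next theorem goes back to Ole\u{\i}nik. In this form it is the deterministic $L^2$ case of \cite[Theorem 2.1]{GGK15}.

\begin{theorem}\label{t.linear}
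Let $m\geq2$ and let $\cL$ be $m$-regular. For $u_0\in H^m$ and $G\in L^2(0,S;H^m)$ there is a unique $u\in L^\infty(0,S;H^m)\cap C^0([0,S];H^{m-1})$ with $\cL u=G$ and $u(0)=u_0$. Moreover,
\[
\sup_{0\leq s\leq S}\norm{u(s)}\leq C_{\cL,S}\big(\norm{u_0}+\norm G_{L^2(0,S;L^2)}\big).
\]
\end{theorem}

\begin{corollary}\label{c.cont}
Let $\cL$ be $4$-regular. If $u\in L^\infty(0,S;L^2)$, $\cL u\in L^2(0,S;L^2)$ and $u(0)\in L^2$, then $u\in C^0([0,S];L^2)$.
\end{corollary}
\begin{proof}
We have $\partial_su\in L^2(0,S;H^{-2})$, so $u(0)$ is defined. Approximate $u(0)$ and $\cL u$ in $L^2$ by smooth compactly supported functions. By Theorem~\ref{t.linear}, the corresponding solutions converge in $C^0([0,S];L^2)$ to a solution $\tilde u$ with the same data as $u$.

The adjoint $\cL^*$ is $2$-regular after reversing time. So for any test function $G$ there is $\varphi\in L^\infty(0,S;H^2)$ with $\cL^*\varphi=G$ and $\varphi(S)=0$, and then $\partial_s\varphi\in L^\infty(0,S;L^2)$. Pairing $\cL(u-\tilde u)=0$ with $\varphi$ gives $\int_0^S(u-\tilde u,G)\dd s=0$. Thus $u=\tilde u$.
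\end{proof}

\section{The finite time problem and the linear estimate}\label{s.finite}
\textbf{The change of variables.} Set $F(s,q,p)=f(t,x,v)$, where
\[
\theta=\frac1{1+t},\qquad s=1-\theta\in[0,1),\qquad q=\theta x,\qquad p=(1+t)v-x.
\]
From now on $v$ stands for the function $q+\theta p$. We have $\mathrm dq\dd p=\mathrm dx\dd v$, $\mathrm ds=\theta^2\dd t$, and
\begin{equation}\label{e.fields}
\nabla_v=\theta^{-1}\nabla_p,\qquad\nabla_x=\theta\nabla_q-\nabla_p,\qquad Y=\nabla_q,\qquad\partial_t+v\cdot\nabla_x=\theta^2\cT,
\end{equation}
where $\cT:=\partial_s+p\cdot\nabla_q$. Note that $\cT v=\cT p=0$. At fixed $x$ we have $v-v_*=\theta(p-p_*)$ and $\mathrm dv_*=\theta^3\dd p_*$. By homogeneity, $Q(f,f)=\theta^{3+\gamma}Q(F,F)$, where the operator on the right acts in $p$. So \eqref{e.landau} is equivalent to
\begin{equation}\label{e.F}
\cT F=\cQ(F,F),\qquad\cQ(h,F):=\theta^{1+\gamma}\big[(a*h):\nabla_p^2F-(c*h)F\big].
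\end{equation}
In these variables $d=d_0(1+\theta^\delta)$. Since $\delta\leq\frac12$,
\begin{equation}\label{e.mu}
\mu:=-\partial_sd=\delta d_0\theta^{\delta-1}\geq\delta d_0\theta^{-1/2}.
\end{equation}

\textbf{The weights.} For $I=(\alpha,\beta)$ write $Z^I=\partial_q^\alpha\partial_p^\beta$ and $|I|=|\alpha|+|\beta|$. With $\eta=\min\{1,\delta d_0/40\}$, define
\[
W=\jap v\jap p,\qquad\ell=\min\{\jap p,\jap v/\theta\},\qquad r=\eta\jap v\big(\theta+\jap p^{-1}\big)^{-1/2}.
\]
For $|I|\leq10$ and a parameter $\rho\geq0$, put
\begin{equation}\label{e.w}
w_I=e^{d\jap v}\psi_I,\qquad\psi_I=\frac W{W+\rho}\,W^{20-|I|/2}\,r^{-|\alpha|}.
\end{equation}
We need $\rho>0$ only to prove continuity in time. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\chi_n=\chi(2^{-n}W)$ for $n\in\N$, and $\chi_\infty=1$. The sublevel sets of $W$ are bounded in $(q,p)$, uniformly in $s$.

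We call a smooth function $\psi>0$ \emph{admissible} if $|Z^I\psi|\leq C_I\,\ell^{-|\beta|}\psi$ for every $I=(\alpha,\beta)$.

\begin{lemma}\label{l.weights}
We have $\ell\geq1$ and
\begin{equation}\label{e.r}
\jap v\lesssim r\leq\min\{W,\eta\theta^{-1/2}\jap v\},\qquad\theta^{1/2}\ell\lesssim r.
\end{equation}
The functions $W$ and $\psi_I$ are admissible, uniformly in $\rho$. Also $0\leq-\cT\psi_I\lesssim\psi_I/\theta$, $\psi_I\lesssim\psi_J$ for $J\leq I$, and $|Z^I\chi_n|\lesssim\ell^{-|\beta|}$.
\end{lemma}
\begin{proof}
Let $\lambda=(\theta+\jap p^{-1})^{-1}$, so that $r=\eta\jap v\lambda^{1/2}$ and $\frac12\leq\lambda\leq\min\{\jap p,1/\theta\}\leq2\lambda$. This gives the first part of \eqref{e.r}. The second follows from $\ell\leq2\jap v\lambda\leq2\theta^{-1/2}\jap v\lambda^{1/2}$.

The functions $\jap p$ and $\jap v$ are admissible, because
\[
|Z^I\jap p|\lesssim\jap p^{1-|\beta|},\qquad|Z^I\jap v|\lesssim\theta^{|\beta|}\jap v^{1-|I|}.
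\]
So are $\theta$ and the positive constants. Sums, products and real powers preserve admissibility, with constants depending only on the exponents and on the constants of the functions involved. This covers $W$ and $\psi_I$, and the chain rule gives the bound for $\chi_n$. The remaining claims follow from $\cT W=0$, $\cT r=\lambda r/2$ and $r\gtrsim1$.
\end{proof}

\begin{lemma}\label{l.compare}
Let $\rho=0$ and $g=e^{d\jap v}f$. For $|\alpha|+|\beta|+|\sigma|\leq10$ we have, pointwise,
\[
|\Gam g|\lesssim(1+t)^{|\beta|}\sum_{|I|\leq10}w_I|Z^IF|.
\]
Conversely, at $t=0$ we have $\sum_{|I|\leq10}w_I|Z^IF|\lesssim\sum_{|\alpha|+|\beta|\leq10}|\Gamma_{\alpha,\beta,0}\,g|$.
\end{lemma}
\begin{proof}
Since $|Z^Je^{\pm d\jap v}|\lesssim e^{\pm d\jap v}$ and $\psi_I\lesssim\psi_J$ for $J\leq I$, the sums $\sum w_I|Z^IF|$ and $\sum\psi_I|Z^Ig|$ are comparable. By \eqref{e.fields}, with $k=|\alpha|+|\beta|+|\sigma|$,
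\[
\Gam g=(1+t)^{|\beta|}\,W^{20-k/2}\jap v^{-|\alpha|}W^{-|\sigma|}\,(\theta\partial_q-\partial_p)^\alpha\partial_p^\beta\partial_q^\sigma g.
\]
On expanding, each $\partial_q$ comes with a factor $\theta/\jap v$ or $1/W$. Both are at most $1/r$, which proves the first claim.

At $t=0$, the derivative $Z^{(\alpha,\beta)}=(\partial_x+\partial_v)^\alpha\partial_v^\beta$ is a sum of derivatives $\partial_x^{\alpha'}\partial_v^{\beta'}$ of the same order with $|\alpha'|\leq|\alpha|$. For these, $r^{-|\alpha|}\lesssim\jap v^{-|\alpha'|}$, which proves the second claim.
\end{proof}

\textbf{The linear estimate.} Given $h(s,q,p)$ and $n\in\N\cup\{\infty\}$, set
\[
A=\chi_n\theta^{1+\gamma}a*h,\qquad B=\chi_n\theta^{1+\gamma}c*h,\qquad\cP u:=\cT u-A:\nabla_p^2u+Bu.
\]
Thus $\cP u=\cT u-\chi_n\cQ(h,u)$, and $A\geq0$ if $h\geq0$. We measure $h$ by
\[
\norm h_*=\sup_s\sum_{|I|\leq10}\norm{W^5Z^Ih(s)}.
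\]
For a function $F$ and $\kappa\in\{\gamma,1\}$, define the following sums over $|I|\leq10$:
\[
\cE_\rho=\sum\norm{w_IZ^IF}^2,\qquad\cM_\kappa=\sum\norm{\jap v^{\kappa/2}w_IZ^IF}^2,\qquad\cD=\sum\norm{w_IA^{1/2}\nabla_pZ^IF}^2.
\]
We write $\cE_\rho[F]$ when the function needs to be named. Since $r\leq W$,
\begin{equation}\label{e.lower}
w_I\geq e^{d\jap v}W^{20-\frac32|I|}\geq W^5\quad\text{if }\rho=0,\qquad\text{and hence}\qquad\norm F_*^2\lesssim\sup_s\cE_0[F].
\end{equation}

\begin{theorem}\label{t.est}
Let $h\geq0$ and $F$ be smooth on $[0,1)\times\R^6$ and supported in a fixed compact set of $(q,p)$. Suppose that $\norm h_*\leq M\leq1$ and $\cP F=0$. Then for all $\rho\geq0$,
\[
\sup_{0\leq s<1}\cE_\rho(s)+\int_0^1(\mu\cM_1+\cD)\dd s\lesssim\cE_\rho(0).
\]
\end{theorem}

\section{Estimates for the coefficients}\label{s.coef}
If $m>0$ and $|\partial_q^\alpha m|\lesssim m$ for $|\alpha|\leq2$, then the embedding $H^2(\R^3)\subset L^\infty$ gives
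\begin{equation}\label{e.sob}
\norm{mu}_{L^\infty_qL^2_p}\lesssim\sum_{|\alpha|\leq2}\norm{m\,\partial_q^\alpha u}.
\end{equation}
This applies to any admissible function multiplied by an exponential weight in $\jap v$. In particular, the functions $H_j(s,q):=\sum_{|K|\leq j}\norm{W^5Z^Kh}_{L^2_p}$ satisfy
\begin{equation}\label{e.H}
\norm{H_j}_{L^2_q}\lesssim\norm h_*\quad(j\leq10),\qquad\norm{H_j}_{L^\infty_q}\lesssim\norm h_*\quad(j\leq8).
\end{equation}

\begin{proposition}\label{p.coef}
For $J=(\alpha,\beta)$ with $|J|=j\leq10$, and for $h$ of any sign,
\begin{gather}
|Z^JA|\lesssim\theta\jap v^\gamma\ell^{(2-|\beta|)_+}H_j,\qquad|Z^JB|\lesssim\theta\jap v^\gamma H_j,\label{e.AB}\\
|A\nabla_p\jap v\cdot\nabla_p\jap v|\lesssim\theta\jap v^\gamma H_0.\label{e.Avv}
\end{gather}
\end{proposition}
\begin{proof}
By the Leibniz rule, $|Z^J\chi_n|\lesssim\ell^{-|\beta|}$ and $\ell\geq1$, it suffices to treat $\chi_n=1$. Let $z=p-p_*$, and let a star denote evaluation at $(s,q,p_*)$. Then $|z|\leq\jap p\jap{p_*}$ and $\theta|z|=|v-v_*|\leq\jap v\jap{v_*}$, so $|z|\leq\ell W_*$. By homogeneity, for $k=0,1,2$,
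\begin{equation}\label{e.kernel}
\theta^{1+\gamma}|\nabla^ka(z)|\lesssim\theta\,(\theta|z|)^\gamma|z|^{2-k}\leq\theta\jap v^\gamma\ell^{2-k}\jap{v_*}W_*^2.
\end{equation}
Also, since $\jap v^3W^2=\jap p^{-3}W^5$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e.CS}
\int\jap{v_*}^3W_*^2|u_*|\dd p_*\lesssim\norm{W^5u}_{L^2_p}.
\end{equation}
To bound $Z^JA$, put $\min\{2,|\beta|\}$ of the $p$-derivatives on $a$ and all other derivatives on $h$. To bound $Z^JB$, put all derivatives on $h$ and take $k=2$. In both cases \eqref{e.kernel} and \eqref{e.CS} give \eqref{e.AB}.

Finally, $a(z)(v-v_*)=0$, so $a(z)v\cdot v=a(z)v_*\cdot v_*$. Since $\nabla_p\jap v=\theta v/\jap v$ and $\theta/\jap v\leq1/\ell$, we get
\[
|a(z)\nabla_p\jap v\cdot\nabla_p\jap v|\leq\ell^{-2}\jap{v_*}^2|a(z)|.
\]
Now \eqref{e.Avv} follows from \eqref{e.kernel} with $k=0$ and \eqref{e.CS}.
\end{proof}

\begin{lemma}\label{l.oleinik}
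Let $h$ be as in Theorem~\ref{t.est} and let $J=(\alpha,\beta)$ with $|J|=1$. For every symmetric matrix $V$,
\[
|Z^JA:V|\lesssim(M\theta\jap v^\gamma)^{1/2}\,\ell^{|\alpha|}\,|A^{1/2}V|.
\]
\end{lemma}
\begin{proof}
Fix a point $(s,q,p)$, at which $v$ and $\ell$ are evaluated, and a unit vector $\xi$. For $|\tau|\leq\frac12$, let $\varphi(\tau)$ be the value of $A\xi\cdot\xi$ at the point displaced by $\tau\ell^{|\beta|}$ in the direction of $Z^J$. Along this segment $\jap p$ and $\jap v$ change by a factor of at most $2$, because $\ell\leq\jap p$ and $\theta\ell\leq\jap v$. Hence \eqref{e.AB} and \eqref{e.H} give
\[
0\leq\varphi\leq\Lambda,\qquad|\varphi''|\leq\Lambda,\qquad\Lambda:=CM\theta\jap v^\gamma\ell^2.
\]
By Taylor's formula, $\tau|\varphi'(0)|\leq\varphi(0)+\Lambda\tau^2/2$ for $0\leq\tau\leq\frac12$. Take $\tau=\frac12(\varphi(0)/\Lambda)^{1/2}$, or let $\tau\to0$ if $\varphi(0)=0$. We obtain $|\varphi'(0)|\leq3(\Lambda\varphi(0))^{1/2}$, that is,
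\[
|Z^JA\,\xi\cdot\xi|\leq3\Lambda^{1/2}\ell^{-|\beta|}|A^{1/2}\xi|.
\]
Now write $V=\sum_k\lambda_k\xi_k\otimes\xi_k$ with $\xi_k$ orthonormal. Apply the last bound to each $\xi_k$, and use $|\lambda_k||A^{1/2}\xi_k|=|A^{1/2}V\xi_k|$ and $|\alpha|=1-|\beta|$.
\end{proof}

\section{Set-up for the energy estimates}\label{s.setup}
The next lemma is our only energy computation. Its constant also depends on the constants in the hypotheses on $\psi$.

\begin{lemma}\label{l.L2}
Let $h\geq0$ and $\norm h_*\leq M\leq1$. Let $w=e^{d\jap v}\psi$, where $\psi$ is admissible and $0\leq-\cT\psi\lesssim\psi/\theta$. Suppose that $w\cP u$ and $W^2wZ^Ku$, for $|K|\leq2$, belong to $L^\infty(0,S;L^2)$, where $S<1$. Then for almost every $s\in(0,S)$,
\[
\frac12\frac{\mathrm d}{\mathrm ds}\norm{wu}^2+\mu\norm{\jap v^{1/2}wu}^2+\frac12\norm{wA^{1/2}\nabla_pu}^2\leq CM\norm{\jap v^{\gamma/2}wu}^2+(w\cP u,wu).
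\]
\end{lemma}
\begin{proof}
Put $U=wu$. By \eqref{e.AB}, $B$ and the derivatives of $A$ of order at most $2$ are $O(W^2)$. So the hypotheses give $\partial_sU\in L^\infty(0,S;L^2)$ and justify the integrations by parts below. Since $\cT w\leq-\mu\jap vw$,
\[
\frac12\frac{\mathrm d}{\mathrm ds}\norm U^2+\mu\norm{\jap v^{1/2}U}^2\leq(w\cP u,U)+(wA:\nabla_p^2u,U)-(BU,U).
\]
The last term is bounded by $CM\norm{\jap v^{\gamma/2}U}^2$. For the middle one, let $b=A^{1/2}\nabla_p\log w$ and $X=wA^{1/2}\nabla_pu$. Then $A^{1/2}\nabla_pU=X+Ub$ and
\[
wA:\nabla_p^2u=A:\nabla_p^2U-2b\cdot A^{1/2}\nabla_pU+\big(|b|^2-A:\nabla_p^2\log w\big)U.
\]
Multiply by $U$ and integrate the first term by parts twice. With $A'':=\sum_{i,j}\partial_{p_i}\partial_{p_j}A_{ij}$, we get
\begin{align*}
(wA:\nabla_p^2u,U)&=\int\Big[-|X|^2-4Ub\cdot X+\big(\tfrac12A''-2|b|^2-A:\nabla_p^2\log w\big)U^2\Big]\dd q\dd p\\
&\leq-\tfrac12\norm X^2+\int\big(\tfrac12A''+6|b|^2-A:\nabla_p^2\log w\big)U^2\dd q\dd p.
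\end{align*}
Now $\log w=d\jap v+\log\psi$. The function $\jap v$ is convex in $p$, so $A:\nabla_p^2\jap v\geq0$. Admissibility gives $|\nabla_p\log\psi|^2+|\nabla_p^2\log\psi|\lesssim\ell^{-2}$. By Proposition~\ref{p.coef} and \eqref{e.H}, the coefficient of $U^2$ is therefore at most $CM\jap v^\gamma$.
\end{proof}

Since $\gamma<1$ and $\mu\geq\delta d_0$, for every constant $C$ there is $C'$ such that
\begin{equation}\label{e.absorb}
CM\jap v^\gamma\leq\tfrac14\mu\jap v+C'.
\end{equation}
This is the only place where we use $\gamma<1$ rather than $\gamma\leq1$.

For differences of solutions we use the weaker quantities
\[
\tilde w=e^{d\jap v/4}W^5,\qquad N[F]=\sum_{|I|\leq4}\norm{e^{d_0\jap v}\jap p^8Z^IF}.
\]
Since $d\leq2d_0$, we have $W^3\tilde w\lesssim e^{d_0\jap v}\jap p^8$. By \eqref{e.lower}, $\norm{\tilde wF}\lesssim N[F]\lesssim\cE_0[F]^{1/2}$.

\begin{corollary}\label{c.diff}
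For all $h$ and $F$,
\begin{equation}\label{e.bilinear}
\norm{W\tilde w\,\cQ(h,F)}\lesssim\norm{\tilde wh}\,N[F].
\end{equation}
If $h\geq0$, $\norm h_*\leq M\leq1$, and $N[u]$ and $\norm{\tilde w\cP u}$ are bounded on $[0,S]$, then for $s\leq S$,
\begin{equation}\label{e.diff}
\norm{\tilde wu(s)}^2\lesssim\norm{\tilde wu(0)}^2+\int_0^s\big(\norm{\tilde wu}^2+\norm{\tilde w\cP u}^2\big)\dd s'.
\end{equation}
\end{corollary}
\begin{proof}
By \eqref{e.AB}, $|\cQ(h,F)|\lesssim W^2H_0\,(|\nabla_p^2F|+|F|)$. We have $\norm{H_0}_{L^2_q}\leq\norm{\tilde wh}$, and \eqref{e.sob} bounds $W^3\tilde w(|\nabla_p^2F|+|F|)$ in $L^\infty_qL^2_p$ by $CN[F]$. This proves \eqref{e.bilinear}. For \eqref{e.diff}, apply Lemma~\ref{l.L2} and \eqref{e.absorb} with $\psi=W^5$ and with $d_0/4$ in place of $d_0$.
\end{proof}

Now let $h$ and $F$ be as in Theorem~\ref{t.est}, and let $e_1,e_2,e_3$ be the unit multi-indices. Applying $Z^I$, $I=(\alpha,\beta)$, to $\cP F=0$ gives
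\begin{equation}\label{e.commuted}
\cP Z^IF=R_I-\sum_k\beta_kZ^{I_k}F,\qquad I_k:=(\alpha+e_k,\beta-e_k),
\end{equation}
where
\[
R_I=\sum_{0\neq J\leq I}\binom IJ\Big(Z^JA:\nabla_p^2Z^{I-J}F-Z^JB\;Z^{I-J}F\Big).
\]

\section{Error estimates}\label{s.errors}
Throughout this section the assumptions of Theorem~\ref{t.est} are in force.

\begin{proposition}\label{p.error}
For $|I|\leq10$ we have $\norm{\jap v^{-\gamma/2}w_IR_I}\lesssim M^{1/2}\cD^{1/2}+M\cM_\gamma^{1/2}$.
\end{proposition}
\begin{proof}
Fix $J=(\alpha',\beta')$ with $0\neq J\leq I$, and let $j=|J|$.

\emph{Step 1: One derivative on $A$.} Let $j=1$. The columns of $\nabla_p^2Z^{I-J}F$ are the vectors $\nabla_pZ^KF$ with $K=I-J+(0,e_k)$. Here $|K|=|I|$ and $w_I=r^{-|\alpha'|}w_K$. By \eqref{e.r}, $\theta^{1/2}(\ell/r)^{|\alpha'|}\lesssim1$. So Lemma~\ref{l.oleinik} gives
\[
w_I|Z^JA:\nabla_p^2Z^{I-J}F|\lesssim M^{1/2}\jap v^{\gamma/2}\sum_{|K|\leq10}w_K|A^{1/2}\nabla_pZ^KF|.
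\]
These terms contribute at most $CM^{1/2}\cD^{1/2}$.

\emph{Step 2: A pointwise bound for all other terms.} Let $j\geq2$. The entries of $\nabla_p^2Z^{I-J}F$ are the functions $Z^KF$ with $K=I-J+(0,e_k+e_l)$. Here $|K|\leq12-j$ and
\[
w_I=W^{-(j-2)/2}\,r^{-|\alpha'|}\,w_K.
\]
The exponent $i:=(2-|\beta'|)_+$ in \eqref{e.AB} satisfies $i\leq\min\{2,|\alpha'|\}$. So by \eqref{e.r},
\[
\theta\,\ell^{i}r^{-|\alpha'|}\lesssim\theta\,(\ell/r)^i\lesssim1.
\]
For the terms containing $B$, where $j\geq1$, take $K=I-J$ and use $w_I\lesssim W^{-j/2}w_K$. In both cases \eqref{e.AB} shows that the term, multiplied by $\jap v^{-\gamma/2}w_I$, is at most a constant times a sum of expressions
\begin{equation}\label{e.typical}
H_j\cdot W^{-(j-2)_+/2}\jap v^{\gamma/2}w_K|Z^KF|,\qquad|K|\leq\min\{10,12-j\}.
\end{equation}

\emph{Step 3: Integration.} If $j\leq8$, then $\norm{H_j}_{L^\infty_q}\lesssim M$, and \eqref{e.typical} has $L^2$ norm at most $CM\cM_\gamma^{1/2}$.

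If $j\geq9$, then $|K|\leq3$ and $W^{-(j-2)/2}\leq W^{-3}$. Since $r\leq W$, we have $W^{-3}w_K\leq w_{K+(\alpha'',0)}$ whenever $|\alpha''|\leq2$. So \eqref{e.sob} gives
\[
\norm{W^{-3}\jap v^{\gamma/2}w_KZ^KF}_{L^\infty_qL^2_p}\lesssim\cM_\gamma^{1/2}.
\]
Together with $\norm{H_j}_{L^2_q}\lesssim M$, this gives the same bound.
\end{proof}

\subsection{Putting things together}
\begin{proof}[Proof of Theorem~\ref{t.est}]
Apply Lemma~\ref{l.L2} with $u=Z^IF$ and $w=w_I$, insert \eqref{e.commuted}, and sum over $|I|\leq10$. Write $U_I=w_IZ^IF$. Since $w_I=r\,w_{I_k}$, the transport commutators contribute at most
\[
\sum_{I,k}\beta_k\int r\,|U_I||U_{I_k}|\dd q\dd p\leq10\sum_I\int r\,U_I^2\dd q\dd p\leq10\eta\theta^{-1/2}\cM_1\leq\tfrac14\mu\cM_1.
\]
Here we used $2|U_I||U_{I_k}|\leq U_I^2+U_{I_k}^2$, then \eqref{e.r}, \eqref{e.mu} and the choice of $\eta$. By Proposition~\ref{p.error} and Young's inequality,
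\[
\sum_I(w_IR_I,U_I)\leq C\big(M^{1/2}\cD^{1/2}+M\cM_\gamma^{1/2}\big)\cM_\gamma^{1/2}\leq\tfrac14\cD+CM\cM_\gamma.
\]
Combining these bounds and using \eqref{e.absorb}, we obtain
\[
\frac12\frac{\mathrm d}{\mathrm ds}\cE_\rho+\frac34\mu\cM_1+\frac14\cD\leq CM\cM_\gamma\leq\frac14\mu\cM_1+C'\cE_\rho.
\]
The time interval has length one, so Gr\"onwall's inequality finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t.global}}\label{s.proof}
\begin{proof}
Let $F_\ini$ be $f_\ini$ in the variables $(q,p)$. By \eqref{e.data} and Lemma~\ref{l.compare}, $\cE_0[F_\ini]\lesssim\eps$ at $s=0$. At that time the weights $w_I$ for different values of $\delta$ differ only by constant factors.

\emph{Step 1: The iteration.} By truncation and mollification, choose $0\leq\phi_n\in C_c^\infty(\R^6)$ such that $\cE_0[\phi_n-F_\ini]\leq4^{-n}\eps$ at $s=0$, for $\delta=\frac12$. Set $F_0=0$ and, for $n\geq1$, solve
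\begin{equation}\label{e.iter}
\cT F_n=\chi_n\cQ(F_{n-1},F_n),\qquad F_n(0)=\phi_n.
\end{equation}
Suppose that $F_{n-1}\geq0$ is smooth and supported in a fixed compact set. In the coordinates $(s,v,p)$, $\cT$ becomes $\partial_s$ and $\nabla_p$ becomes $\nabla_p+\theta\nabla_v$. So \eqref{e.iter} has the form $\cL F_n=0$, with smooth coefficients supported in $\{W\leq2^{n+1}\}$. Theorem~\ref{t.linear}, applied for all $m$ and all $S<1$, gives a smooth solution on $[0,1)$. In these coordinates it is independent of $s$ where $W>2^{n+1}$, so it is supported in a fixed compact set. It is non-negative by the maximum principle.

If $\norm{F_{n-1}}_*\leq1$, then Theorem~\ref{t.est} with $\delta=\frac12$ and \eqref{e.lower} give $\norm{F_n}_*^2\leq C_0\eps$, where $C_0=C_0(\gamma,d_0)$. Take $\eps_0=\min\{1,1/C_0\}$. By induction, $\norm{F_n}_*\leq1$ for all $n$. Theorem~\ref{t.est} then applies to every $F_n$, for \emph{every} $\delta\in(0,\frac12]$ and every $\rho\geq0$. From now on we fix $\delta$.

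\emph{Step 2: Convergence.} For $n\geq1$, the difference $u_n=F_{n+1}-F_n$ satisfies
\[
\cT u_n-\chi_{n+1}\cQ(F_n,u_n)=\chi_{n+1}\cQ(u_{n-1},F_n)+(\chi_{n+1}-\chi_n)\cQ(F_{n-1},F_n).
\]
We have $|\chi_{n+1}-\chi_n|\leq2^{-n}W$ and $N[F_n]\lesssim1$. By Corollary~\ref{c.diff}, the quantities $\Delta_n=\norm{\tilde wu_n}^2$ satisfy $\Delta_0\lesssim1$ and
\[
\Delta_n(s)\lesssim4^{-n}+\int_0^s(\Delta_n+\Delta_{n-1})\dd s'.
\]
Hence every partial sum $\Sigma$ of $\sum_n2^n\Delta_n$ obeys $\Sigma(s)\lesssim1+\int_0^s\Sigma$, with a constant independent of the number of terms. Gr\"onwall's inequality gives $\Delta_n\lesssim2^{-n}$. So $\tilde wF_n$ converges in $L^2$, uniformly in $s$, to a limit $\tilde wF$, with $F\geq0$ and $F(0)=F_\ini$.

As $W^5F_n$ is bounded in $H^{10}$, interpolation gives $W^5F_n\to W^5F$ in $H^4$, uniformly in $s$. Let $A_n,B_n$ be the coefficients in \eqref{e.iter}, and let $A,B$ be those for $h=F$ with no cutoff. By \eqref{e.AB} and \eqref{e.sob}, $A_n\to A$ and $B_n\to B$ locally uniformly, together with their spatial derivatives up to order $2$. Thus $F$ solves \eqref{e.F}. By weak lower semicontinuity, $\norm F_*\leq1$ and
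\begin{equation}\label{e.limit}
\sup_s\cE_\rho[F]+\int_0^1\mu\cM_1\dd s\lesssim\cE_\rho[F_\ini]\lesssim\eps\qquad\text{for all }\rho\geq0.
\end{equation}
Take $\rho=0$. Since $\mu\dd s=\delta d_0(1+t)^{-1-\delta}\dd t$, Lemma~\ref{l.compare} gives \eqref{e.main}.

\emph{Step 3: Uniqueness.} Let $\tilde f$ be as in (ii), let $\tilde F$ be its transform, and let $S<T/(1+T)$. By \eqref{e.fields}, $N[\tilde F]$ is bounded on $[0,S]$. The difference $u=\tilde F-F$ satisfies
\[
\cT u-\cQ(F,u)=\cQ(u,\tilde F),\qquad u(0)=0.
\]
Corollary~\ref{c.diff}, with $h=F$, gives $\norm{\tilde wu(s)}^2\leq C_{\tilde F}\int_0^s\norm{\tilde wu}^2\dd s'$. Hence $u=0$.

\emph{Step 4: Continuity in time.} Fix $S<1$, $\zeta\in C_c^\infty(\R^6)$ and $|I|\leq10$. Let $R_{I,n}$ be the commutator in \eqref{e.commuted} for $F_n$. Then
\begin{multline*}
(\cT-A_n:\nabla_p^2)(\zeta Z^IF_n)=\zeta\Big(R_{I,n}-B_nZ^IF_n-\sum_k\beta_kZ^{I_k}F_n\Big)\\
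+(\cT\zeta-A_n:\nabla_p^2\zeta)Z^IF_n-2A_n^{1/2}\nabla_p\zeta\cdot A_n^{1/2}\nabla_pZ^IF_n.
\end{multline*}
By Theorem~\ref{t.est} and Proposition~\ref{p.error}, with $\rho=0$, the right side is bounded in $L^2(0,S;L^2)$, uniformly in $n$. Letting $n\to\infty$, we find that $u=\zeta Z^IF$ satisfies
\[
u\in L^\infty(0,S;L^2),\qquad u(0)\in L^2,\qquad(\cT-A:\nabla_p^2)u\in L^2(0,S;L^2).
\]
Multiply the coefficients $p$ and $A$ by a non-negative cutoff equal to $1$ near the support of $\zeta$. By \eqref{e.AB} and \eqref{e.H}, the resulting operator is $4$-regular. So $u\in C^0([0,S];L^2)$ by Corollary~\ref{c.cont}. Thus $F\in C^0([0,1);H^{10}_{\mathrm{loc}})$, and each $\Gam g$ is continuous in $t$ with values in $L^2_{\mathrm{loc}}$.

It remains to control the tails. We have $W/(W+\rho)\geq\frac12$ where $W\geq\rho$. By Lemma~\ref{l.compare}, \eqref{e.limit} and dominated convergence,
\[
\sup_{t\geq0}\,(1+t)^{-2|\beta|}\norm{\mathbf 1_{\{W\geq\rho\}}\Gam g}^2\lesssim\cE_\rho[F_\ini]\longrightarrow0\qquad\text{as }\rho\to\infty.
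\]
For bounded $t$, the sets $\{W\leq\rho\}$ lie in a fixed bounded set of $(x,v)$. Therefore $\Gam g\in C^0([0,\infty);L^2)$, and the proof is complete.
\end{proof}

\begin{remark}\label{r.one}
Let $\gamma=1$ and fix $\delta$. Then \eqref{e.absorb} holds with $C'=0$, for the two constants $C$ to which we apply it, provided that $M=M(d_0,\delta)$ is small. Run the induction in Step~1 with this $\delta$ and with the bound $\norm{F_n}_*\leq M$. Nothing else changes, so the conclusions of Theorem~\ref{t.global} hold for that $\delta$, with $\eps_0=\eps_0(d_0,\delta)$.
\end{remark}

\begin{remark}\label{r.scat}
Since $|a(p-p_*)|+|c(p-p_*)|\lesssim\jap p^3\jap{p_*}^3$ and $\jap p^{-2}\in L^2(\R^3)$, we have $|Q(F,F)|\lesssim H_0\jap p^3(|\nabla_p^2F|+|F|)$ with $h=F$. By \eqref{e.H} and \eqref{e.limit}, it follows that
\[
\norm{(\partial_t+v\cdot\nabla_x)f}=\theta^{3+\gamma}\norm{Q(F,F)}\lesssim\eps(1+t)^{-3-\gamma}.
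\]
Hence $f(t,x+tv,v)$ converges in $L^2$ as $t\to\infty$, with an error $O(\eps(1+t)^{-2-\gamma})$.
\end{remark}

\end{document}
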